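\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hU}{\widehat{U}}

\title{A short proof of the existence of Guay's evaluation map\\
by a Lax equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Guay and Kodera that
the affine Yangian of $\widehat{\mathfrak{sl}}_N$, $N\ge3$, has an evaluation
homomorphism to a completion of $U(\widehat{\gl}_N)$. We arrange the
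generators of $\widehat{\gl}_N$ in a $\Z\times\Z$ matrix and show that this
matrix satisfies a Lax equation. Two telescoping sums then lead to all the
defining relations of the Yangian. The proof needs neither the minimalistic
presentation of the Yangian nor the expansion of commutators of two quadratic
series, which are the two main ingredients of the known proof.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Fix $N\ge3$ and $\ve_1,\ve_2,c,\alpha\in\C$. Put $\hbar=\ve_1+\ve_2$ and
$\{x,y\}=xy+yx$. For $i,j\in\Z/N\Z$ let
$a_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}$ and
$m_{ij}=\delta_{i,j+1}-\delta_{i,j-1}$. The \emph{affine Yangian}
$Y_{\ve_1,\ve_2}$ has generators $x^\pm_{i,r},h_{i,r}$ ($i\in\Z/N\Z$,
$r\ge0$) and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad
[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\tag{Y1}\\
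[y_{i,r+1},x^\pm_{j,s}]-[y_{i,r},x^\pm_{j,s+1}]
=\pm a_{ij}\frac{\hbar}{2}\{y_{i,r},x^\pm_{j,s}\}
-m_{ij}\frac{\ve_1-\ve_2}{2}[y_{i,r},x^\pm_{j,s}],\tag{Y2}\\
\sum_{\pi\in S_n}\ad x^\pm_{i,r_{\pi(1)}}\cdots\ad x^\pm_{i,r_{\pi(n)}}
(x^\pm_{j,s})=0\qquad(i\ne j,\ n=1-a_{ij}),\tag{Y3}
\end{gather}
where $y$ in (Y2) stands for $h$ and for $x^\pm$.

Let $U^\pm_c$ be the algebra with generators $E_{ij}(s)$ of degree $s$
($1\le i,j\le N$, $s\in\Z$) and relations
\begin{equation}\label{eq:gl}
[E_{ij}(r),E_{kl}(s)]=\delta_{jk}E_{il}(r+s)-\delta_{il}E_{kj}(r+s)
+r\delta_{r+s,0}(c\,\delta_{il}\delta_{jk}\pm\delta_{ij}\delta_{kl}).
\end{equation}
This is the algebra $U(\widehat{\gl}{}_N^{(\pm)})$ of \cite{K} at level $c$.
We relabel its generators by pairs of integers:
\[
e_{i+pN,\;j+qN}=E_{ij}(q-p)-pc\,\delta_{ij}\delta_{pq}
\qquad(1\le i,j\le N,\ p,q\in\Z).
\]
Let $\n_+$ and $\n_-$ be spanned by the $e_{ab}$ with $a<b$ and $a>b$
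respectively, and let $\h$ be spanned by the $E_{ii}(0)$. The completions of
$U_c^\pm$ used in \cite{K} are
\begin{equation}\label{eq:comp}
\hU^\pm_c=\bigoplus_{d\in\Z}\ \prod_{\substack{r,s\ge0\\ s-r=d}}
U(\n_\mp)_{\mp r}\otimes U(\h)\otimes U(\n_\pm)_{\pm s},
\end{equation}
where subscripts denote degrees and the product is extended by continuity.

\begin{thm}[Guay, Kodera]\label{thm:main}
\textup{(a)} Suppose $\hbar c=-N\ve_1$, and put $\beta_i=\alpha-i\ve_1$. There
is a unique algebra homomorphism $\ev\colon Y_{\ve_1,\ve_2}\to\hU^+_c$ such
that, for $1\le i\le N$,
\[
\ev(x^+_{i,0})=e_{i,i+1},\qquad \ev(x^-_{i,0})=e_{i+1,i},\qquad
\ev(h_{i,0})=e_{ii}-e_{i+1,i+1},
\]
\begin{align*}
\ev(x^+_{i,1})&=\beta_i\,e_{i,i+1}+\hbar\sum_{k\le i}e_{ik}e_{k,i+1},\qquad
\ev(x^-_{i,1})=\beta_i\,e_{i+1,i}+\hbar\sum_{k\le i}e_{i+1,k}e_{ki},\\
\ev(h_{i,1})&=\beta_i(e_{ii}-e_{i+1,i+1})-\hbar\,e_{ii}e_{i+1,i+1}
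+\hbar\sum_{k\le i}(e_{ik}e_{ki}-e_{i+1,k}e_{k,i+1}).
\end{align*}
\textup{(b)} Suppose $\hbar c=N\ve_2$. Then the same holds with target
$\hU^-_c$, with $\beta_i=\alpha+i\ve_2$, and with the two factors of every
quadratic term interchanged.
\end{thm}

The sums run over all integers $k\le i$, and $i=N$ represents the node $0$.
Writing $k=l-sN$ with $1\le l\le N$ gives exactly the formulas of \cite{K}.
For example, $e_{N+1,N+1}=E_{11}(0)-c$ and
$\sum_{k\le N}e_{Nk}e_{k,N+1}=\sum_{s\ge0}\sum_{l=1}^NE_{Nl}(-s)E_{l1}(s+1)$.
Part (a) is \cite[Theorem 3.8]{K}, and part (b) with $\alpha=1$ is
\cite[Theorem 3.1]{K}.

\subsection*{Previous work}

Guay \cite[Section 6]{G} found the map but omitted the verification. Kodera
\cite{K} found the condition on $c$ and gave a proof. The term
$\pm\delta_{ij}\delta_{kl}$ in \eqref{eq:gl} was added in the corrected version
of \cite{K}, after Ueda pointed out an error. Ueda \cite{U1} extended the
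theorem to affine super Yangians. To my knowledge Kodera's is the simplest
proof available, and it is the one cited in the recent papers \cite{BMRT,U2}.
It has two parts.
\begin{enumerate}
\item It quotes the minimalistic presentation of Guay \cite{G} and
Guay--Nakajima--Wendlandt \cite{GNW}, which reduces (Y1)--(Y3) to relations
among the generators with $r\le1$. The proof of that presentation takes several
pages of computation, in addition to Levendorskii's argument \cite{L}.
\item It checks the remaining relations by direct expansion, with separate
cases for the node $0$. The main difficulty is
$[\ev(h_{i,1}),\ev(h_{j,1})]=0$. This is split into sixteen commutators of
infinite quadratic sums, four of which are given in \cite[Lemma 3.3]{K}.
\end{enumerate}
Taking the theorem as input, Ueda \cite{U2} recently expressed
$\ev(x^\pm_{i,r})$, for $i\ne0$ and all $r$, through quantum minors. Their
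entries are closely related to the path sums used below.

\subsection*{What is new}

The contribution of this paper is a proof that replaces both parts. Its key
step is the Lax equation of Lemma~\ref{lem:lax}, which computes the commutator
of one quadratic element with one generator. The main difficulty in part~2
then becomes a telescoping sum (Lemma~\ref{lem:D}). The same sum works for
every $r$, so we can check (Y1)--(Y3) themselves and part~1 is not needed.
All nodes, and all parameters including $\hbar=0$, are treated together. No
result about Yangians is quoted. The proof also gives the closed formula
\eqref{eq:ev} for the image of every generator.

Some familiar ideas are used. Writing loop algebras as periodic matrices is
standard. For the finite-dimensional $\gl_n$, path sums and their relation to
quasideterminants appear in \cite{GKLLRT}. Formula \eqref{eq:psi} is modelled
on the Gauss decomposition of $Y(\gl_n)$; see \cite{BK}. Propagating a relation
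from its lowest case by means of Cartan elements goes back to \cite{L}. What we
need of these ideas is proved below.

\section{The Lax equation}

Until the last paragraph of the paper we work in $\hU=\hU^+_c$. Congruences are
modulo $N$. We put $a\vee b=\max(a,b)$, and $\delta(P)$ is $1$ or $0$ according
as $P$ is true or false.

By the PBW theorem, a monomial in the $e_{ab}$ with a right factor of degree
at least $n$ has only components with $s\ge n$ in \eqref{eq:comp}. So a series
of monomials of a fixed degree converges if, for every $n$, all but finitely
many of its terms have a right factor of degree at least $n$. Such series can
be rearranged and multiplied term by term. Every series of monomials below is
of this kind, because $\deg e_{ab}=\lceil b/N\rceil-\lceil a/N\rceil$. The
anti-automorphism $\omega\colon e_{ab}\mapsto e_{ba}$ of $U_c^+$ interchanges
$r$ and $s$ in \eqref{eq:comp}, so it extends to $\hU$.

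The definition of $e_{ab}$ and the relations \eqref{eq:gl} give
\begin{gather}
e_{a+N,b+N}=e_{ab}-c\,\delta_{ab},\label{eq:per}\\
[e_{kl},e_{ab}]=\sum_{n\in N\Z}
\bigl(\delta_{l+n,a}\,e_{k+n,b}-\delta_{k+n,b}\,e_{a,l+n}\bigr)+\theta,
\label{eq:br}
\end{gather}
where $\theta=r$ if $l-k=a-b=rN$ with $r\in\Z$, and $\theta=0$ otherwise.
Indeed, $\theta$ is the term with $\delta_{ij}\delta_{kl}$ in \eqref{eq:gl}.
The term with $c$ occurs when $(a,b)=(l+n,k+n)$ for some $n\in N\Z$, and it is
then the constant $c\deg e_{kl}$ contained in $e_{bb}-e_{aa}$.

For $i\in\Z$ define
\[
D_i=\sum_{k<i}e_{ik}e_{ki}+\tfrac12e_{ii}(e_{ii}+1).
\]

\begin{lem}\label{lem:lax}
Fix $i$, and put $\chi(a)=\delta(a\equiv i)$, $\nu(a)=\lfloor(a-i)/N\rfloor$
and $\gamma(a)=\nu(a)(1+c\chi(a))$. Then for all $a,b\in\Z$,
\begin{equation}\label{eq:lax}
[D_i,e_{ab}]=\sum_{k\in\Z}\bigl(\chi(a\vee k)-\chi(k\vee b)\bigr)e_{ak}e_{kb}
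+\bigl(\gamma(a)-\gamma(b)\bigr)e_{ab}.
\end{equation}
\end{lem}

The terms with $k\ge a\vee b$ vanish. Formally, \eqref{eq:lax} is the Lax
equation $[D_i,L]=ML-LM$ for the matrices $L=(e_{ab})$ and
$M=(\chi(a\vee b)e_{ab}+\delta_{ab}\gamma(a))$.

\begin{proof}
For $a=b$ both sides vanish, since $D_i$ commutes with $\h$. Let $a\ne b$. Put
$Z=s\,e_{i,i+sN}$ if $b-a=sN$ with $s\in\Z$, and $Z=0$ if $a\not\equiv b$.

Let $P=\sum_{k<i}e_{ik}e_{ki}$. Expand $[P,e_{ab}]$ by the Leibniz rule and
\eqref{eq:br}. The terms $\theta$ occur only if $b-a=sN$, and then only once,
for $k=i-|s|N$; they contribute $-Z$. In the other terms, use \eqref{eq:per} to
shift the indices of the remaining factor by $n$ as well, and put $p=i+n$. This
gives
\begin{align*}
[P,e_{ab}]
&=\sum_{p\equiv i}\sum_{k<p}\Bigl(e_{pk}(\delta_{pa}e_{kb}-\delta_{kb}e_{ap})
+(\delta_{ka}e_{pb}-\delta_{pb}e_{ak})e_{kp}\Bigr)-Z\\
&=\chi(a)\sum_{k<a}e_{ak}e_{kb}-\chi(b)\sum_{k<b}e_{ak}e_{kb}
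+\sum_pw(p)\,e_{pb}e_{ap}-Z,
\end{align*}
where $w(p)=\chi(p)\bigl(\delta(p>a)-\delta(p>b)\bigr)$. The function $w$ has
finite support and sum $\nu(b)-\nu(a)$, which equals $s$ if $b-a=sN$. For
$p\equiv i$, \eqref{eq:br} gives
$[e_{pb},e_{ap}]=\delta(a\equiv b)\,e_{i,i+b-a}-e_{ab}$. Hence
\[
\sum_pw(p)\,e_{pb}e_{ap}
=\sum_kw(k)\,e_{ak}e_{kb}+\bigl(\nu(a)-\nu(b)\bigr)e_{ab}+Z,
\]
and $Z$ cancels. (This cancellation is the reason for the term
$\delta_{ij}\delta_{kl}$ in \eqref{eq:gl}.)

Next, $[e_{ii},e_{ab}]=(\chi(a)-\chi(b))e_{ab}$, and $e_{ii}=e_{pp}+c\nu(p)$
for $p\equiv i$. As $\chi$ takes only the values $0$ and $1$, it follows that
\begin{align*}
\bigl[\tfrac12e_{ii}(e_{ii}+1),e_{ab}\bigr]
&=\chi(a)\,e_{ii}e_{ab}-\chi(b)\,e_{ab}e_{ii}\\
&=\chi(a)\,e_{aa}e_{ab}-\chi(b)\,e_{ab}e_{bb}
+c\bigl(\chi(a)\nu(a)-\chi(b)\nu(b)\bigr)e_{ab}.
\end{align*}
Add the two commutators. The coefficient of $e_{ab}$ is $\gamma(a)-\gamma(b)$,
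and that of $e_{ak}e_{kb}$ is
$\chi(a)\delta(k\le a)-\chi(b)\delta(k\le b)+w(k)=\chi(a\vee k)-\chi(k\vee b)$.
\end{proof}

\section{Two telescoping sums}

For $a,b,m\in\Z$ and $r\ge0$, sum over the paths from $a$ to $b$ with $r$
interior vertices, all at most $m$:
\[
t^{m,r}_{ab}=\sum_{k_1,\dots,k_r\le m}e_{ak_1}e_{k_1k_2}\cdots e_{k_rb},
\qquad
T^m_{ab}=\sum_{r\ge0}t^{m,r}_{ab}u^{-r-1},
\qquad g_m=1+T^m_{mm}.
\]
Here $t^{m,0}_{ab}=e_{ab}$ and $u$ is a formal variable. The first sum
converges because the right factor starting at $k_s$ has degree
$\lceil b/N\rceil-\lceil k_s/N\rceil$. Clearly $\omega(T^m_{ab})=T^m_{ba}$.
Cutting a path after the first step that ends at $m$ gives
\begin{equation}\label{eq:cut}
T^m_{am}=T^{m-1}_{am}\,g_m,\qquad\text{and hence, for $a=m$,}\qquad
g_m^{-1}=1-T^{m-1}_{mm}.
\end{equation}

\begin{lem}\label{lem:D}
In the notation of Lemma~\ref{lem:lax}, if $a,b\in\{m,m+1\}$ then
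\[
[D_i,t^{m,r}_{ab}]=\bigl(\chi(a)-\chi(b)\bigr)t^{m,r+1}_{ab}
+\bigl(\gamma(a)-\gamma(b)\bigr)t^{m,r}_{ab}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:lax} to each step of a path. The terms with $\gamma$ telescope.
The quadratic terms insert a new vertex $k$, and we may sum over $k\le m$
because all the old vertices are at most $m+1$. Thus the path
$a=k_0,k_1,\dots,k_{r+1},k_{r+2}=b$ receives the coefficient
\[
\sum_{s=1}^{r+1}\bigl(\chi(k_{s-1}\vee k_s)-\chi(k_s\vee k_{s+1})\bigr)
=\chi(a\vee k_1)-\chi(k_{r+1}\vee b)=\chi(a)-\chi(b).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:e}
For all $a,b,m,j\in\Z$,
\[
[T^m_{ab},e_{j,j+1}]=\delta(b\equiv j)\,T^m_{a,b+1}
-\delta(a\equiv j+1)\,T^m_{a-1,b}
+\delta(m\equiv j)\,T^m_{a,m+1}T^m_{mb}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:br}, applied to $[e_{j,j+1},e_{kl}]$, we have
\[
[e_{kl},e_{j,j+1}]=\delta(l\equiv j)\,e_{k,l+1}-\delta(k\equiv j+1)\,e_{k-1,l}.
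\]
Apply this to each step of a path, and group the terms by the vertex that is
changed. The endpoints give the first two terms of the lemma. An interior
vertex with neighbours $p,q$ gives
\[
\sum_{k\le m}\bigl(\delta(k\equiv j)\,e_{p,k+1}e_{kq}
-\delta(k-1\equiv j)\,e_{pk}e_{k-1,q}\bigr)
=\delta(m\equiv j)\,e_{p,m+1}e_{mq}.
\]
Summing over the rest of the path gives the third term.
\end{proof}

For $m\in\Z$ define linear maps $X^\pm_m,H_m\colon\C[z]\to\hU$ by
\[
X^+_m(z^r)=t^{m,r}_{m,m+1},\qquad X^-_m(z^r)=t^{m,r}_{m+1,m},\qquad
H_m(f)=[X^+_m(1),X^-_m(f)].
\]
We extend them coefficientwise to series in $u^{-1}$, so that for instance
$T^m_{m,m+1}=X_m^+\bigl(\frac1{u-z}\bigr)$. Use Lemma~\ref{lem:D} first with
$a=b=m$, and then with $m=i$, noting that $\gamma(i)=\gamma(i+1)=0$. We get
\begin{equation}\label{eq:D}
[D_i,g_m]=0,\qquad [D_i,X^\pm_i(f)]=\pm X^\pm_i(zf)
\qquad\text{for all }i,m\in\Z.
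\end{equation}
Lemma~\ref{lem:e} with $(a,b,j)=(m+1,m,m)$, together with \eqref{eq:cut}, gives
\begin{equation}\label{eq:psi}
\psi_m:=1+\sum_{r\ge0}H_m(z^r)u^{-r-1}
=(1-T^m_{m+1,m+1})(1+T^m_{mm})=g_{m+1}^{-1}\,g_m .
\end{equation}

\begin{rem}
The hardest relation of \cite{K} is already proved. Modulo $U(\h)$, the
coefficient of $u^{-2}$ in $g_m$ is $D_m$, and the proposed $\ev(h_{m,1})$ is
$\hbar(D_m-D_{m+1})$. Since the $D_i$ commute with $\h$, \eqref{eq:D} shows
that the elements $\ev(h_{m,1})$ commute.
\end{rem}

\section{The relations}

We first prove the Yangian relations in a form without $\ve_1,\ve_2$. For
\emph{integers} $i,j$ put $\sigma_{ij}=\delta_{ij}-\delta_{i,j+1}$.

\begin{prop}\label{prop:rel}
Let $i,j\in\Z$ with $|i-j|\le N-2$, and let $A$ be $H_i$ or $X_i^+$. For all
polynomials $f,f_1,f_2$,
\begin{gather}
[X^+_i(f_1),X^-_j(f)]=\delta_{ij}H_i(f_1f),\tag{R1}\\
[H_i(f_1),H_j(f)]=0,\tag{R2}\\
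[H_i(1),X^+_j(f)]=a_{ij}X^+_j(f),\tag{R3}\\
[A(zf_1),X^+_j(f)]-[A(f_1),X^+_j(zf)]
=\sigma_{ji}A(f_1)X^+_j(f)+\sigma_{ij}X^+_j(f)A(f_1),\tag{R4}\\
\sum_{\pi\in S_n}\ad X^+_i(f_{\pi(1)})\cdots\ad X^+_i(f_{\pi(n)})
\bigl(X^+_j(f)\bigr)=0\qquad(i\ne j,\ n=1-a_{ij}).\tag{R5}
\end{gather}
\end{prop}

\begin{proof}
Congruent elements of $W=\{i,i+1,j,j+1\}$ are equal. So
$a_{ij}=\sigma_{ij}+\sigma_{ji}$, and by \eqref{eq:br} the $e_{ab}$ with
$a,b\in W$ have the same brackets as ordinary matrix units.

\smallskip
\emph{Step 1: conjugation by $g_m$.} Let $m\in W$ and $k\in\{i,j\}$, and put
$\phi_{mk}(z)=1+\frac{\sigma_{mk}}{u-z}$. We claim that
\begin{equation}\label{eq:conj}
g_m\,X^\pm_k(f)\,g_m^{-1}=X^\pm_k(\phi_{mk}^{\pm1}f).
\end{equation}
By Lemma~\ref{lem:e} and \eqref{eq:cut},
\[
[g_m,e_{k,k+1}]=\delta_{mk}T^m_{m,m+1}\,g_m-\delta_{m,k+1}T^m_{m-1,m}
=\sigma_{mk}T^k_{k,k+1}\,g_m .
\]
This is \eqref{eq:conj} for $X_k^+(1)$. By \eqref{eq:D}, applying $f(\ad D_k)$
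gives it for $X_k^+(f)$. Applying $\omega$ then gives
$g_m^{-1}X_k^-(f)g_m=X_k^-(\phi_{mk}f)$, which is the claim for $X_k^-$.

\smallskip
\emph{Step 2: \textup{(R1)} for $i=j$, and \textup{(R2)}.} The identity
$[X_j^+(z^r),X_j^-(f)]=H_j(z^rf)$ holds for $r=0$ by definition. By
\eqref{eq:D} and \eqref{eq:psi}, $D_j$ commutes with its right side. So
applying $\ad D_j$ to it gives
$[X_j^+(z^{r+1}),X_j^-(f)]=[X_j^+(z^r),X_j^-(zf)]$, and the identity follows
for all $r$ by induction. Now for $m\in W$,
\[
g_mH_j(f)g_m^{-1}=[X_j^+(\phi_{mj}),X_j^-(\phi_{mj}^{-1}f)]=H_j(f).
\]
Thus $H_j(f)$ commutes with $\psi_i=g_{i+1}^{-1}g_i$, which is (R2).

\smallskip
\emph{Step 3: \textup{(R3)}, and \textup{(R4)} for $A=H_i$.} We have
$\sigma_{i+1,j}=-\sigma_{ji}$. So by \eqref{eq:conj}, conjugation by $\psi_i$
multiplies the argument of $X_j^+$ by $(u-z+\sigma_{ij})/(u-z-\sigma_{ji})$.
Hence $\psi_iX_j^+((u-z-\sigma_{ji})f)=X_j^+((u-z+\sigma_{ij})f)\psi_i$, that
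is,
\[
u[\psi_i,X_j^+(f)]-[\psi_i,X_j^+(zf)]
=\sigma_{ji}\psi_iX_j^+(f)+\sigma_{ij}X_j^+(f)\psi_i .
\]
The coefficient of $u^0$ is (R3), and that of $u^{-r-1}$ is (R4) with
$f_1=z^r$.

\smallskip
\emph{Step 4: the other relations when all polynomials equal $1$.} It remains
to prove (R1) for $i\ne j$, (R4) for $A=X_i^+$, and (R5). When all polynomials
equal $1$, the first and third are identities for matrix units. For the second,
the coefficient of $u^{-2}$ in Lemma~\ref{lem:e} gives
\[
[X_i^+(z),e_{j,j+1}]=\delta_{i+1,j}\,t^{i,1}_{i,i+2}
-\delta_{i,j+1}\,t^{i,1}_{i-1,i+1}+\delta_{ij}\,e_{i,i+1}^2 .
\]
The left side of (R4) is this expression plus the one with $i$ and $j$
interchanged. Both sides of (R4) are now symmetric in $i,j$, so let $i\le j$.
The left side is $2e_{i,i+1}^2$ if $j=i$, it is
$t^{i,1}_{i,i+2}-t^{i+1,1}_{i,i+2}=-e_{i,i+1}e_{i+1,i+2}$ if $j=i+1$, and it is
$0$ otherwise. This agrees with the right side.

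\smallskip
\emph{Step 5: arbitrary polynomials.} For these three relations consider,
respectively, the left side of (R1), the difference of the two sides of (R4),
and the term $\pi=\mathrm{id}$ of (R5). Each is multilinear in its polynomial
arguments. Giving each argument its own variable $z_\ell$, we regard it as a
linear map $\Phi$ from a polynomial ring to $\hU$. Each variable belongs to a
node, $i$ or $j$. It suffices to show that $\Phi(F)=0$ whenever $F$ is
symmetric in the variables of each node. (For (R4) with $i=j$ this is enough
because both sides are symmetric in $f_1,f$.) By Step~4, $\Phi(1)=0$.

Let $k$ be one of the nodes. Choose $m\in\{k,k+1\}$ so that $\sigma_{mk'}=0$
for the other node $k'$, if there is one. Put $\sigma=\sigma_{mk}\ne0$. By
\eqref{eq:conj},
\[
g_m\Phi(F)g_m^{-1}=\Phi(\Pi^{\pm1}F),\qquad \Pi=\prod_\ell\phi_{mk}(z_\ell),
\]
where $z_\ell$ runs over the variables of the node $k$. So the algebra
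$\{G: G\ker\Phi\subseteq\ker\Phi\}$ contains the coefficients of $\Pi^{\pm1}$,
and hence those of
\[
\log\Pi=\sum_{r\ge1}\frac{u^{-r}}{r}\sum_\ell
\bigl(z_\ell^r-(z_\ell-\sigma)^r\bigr).
\]
Since $z^r-(z-\sigma)^r$ has degree exactly $r-1$, this algebra contains all
the power sums $\sum_\ell z_\ell^r$. This holds for each node, so the algebra
contains every $F$ that is symmetric in the variables of each node. As
$1\in\ker\Phi$, every such $F$ lies in $\ker\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Uniqueness holds because (Y1) and (Y2) give
$x^\pm_{i,r+1}=\pm\frac12[h_{i,1}-\frac\hbar2h_{i,0}^2,\,x^\pm_{i,r}]$ and
$h_{i,r}=[x^+_{i,r},x^-_{i,0}]$.

\smallskip
(a) For $i\in\Z$ put $\zeta_i(z)=\alpha-i\ve_1+\hbar z$, and define
\begin{equation}\label{eq:ev}
\ev(x^\pm_{i,r})=X^\pm_i(\zeta_i^{\,r}),\qquad
\ev(h_{i,r})=H_i(\zeta_i^{\,r}).
\end{equation}
For $r=0,1$ these are the formulas of the theorem; for $h_{i,r}$, read off
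$H_i(1)$ and $H_i(z)$ from \eqref{eq:psi}.

We check that \eqref{eq:ev} depends only on $i$ modulo $N$. In terms of the
matrix $L_i=(e_{ab})_{a,b\le i}$ we have
$X_i^+(f)=\sum_{k\le i}f(L_i)_{ik}\,e_{k,i+1}$. By \eqref{eq:per}, shifting the
indices by $N$ identifies $L_{i+N}$ with $L_i-c$. Hence
$X^+_{i+N}(f(z))=X_i^+(f(z-c))$. The same follows for $X^-=\omega\circ X^+$,
and then for $H$. Finally,
\[
\zeta_{i+N}(z-c)=\zeta_i(z)-(N\ve_1+\hbar c)=\zeta_i(z).
\]
This is the only use of the hypothesis on $c$.

Since $N\ge3$, any two residues have representatives $i,j$ with
$|i-j|\le\lfloor N/2\rfloor\le N-2$, so Proposition~\ref{prop:rel} applies.
The map $\omega$ interchanges $X_i^+(f)$ and $X_i^-(f)$, and it fixes $H_i(f)$
by (R1). It therefore turns the relations with the upper sign into those with
the lower sign, and we need only check the former. Relations (Y1) and (Y3)
follow at once from (R1)--(R3) and (R5). For (Y2), put $y=A(\zeta_i^{\,r})$ and
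$x=X_j^+(\zeta_j^{\,s})$. By (R4), the left side of (Y2) becomes
\[
\hbar(\sigma_{ji}\,yx+\sigma_{ij}\,xy)+(j-i)\ve_1[y,x]=
\begin{cases}
\hbar\{y,x\}&\text{if }j=i,\\
-\ve_2\,yx-\ve_1\,xy&\text{if }j=i+1,\\
-\ve_1\,yx-\ve_2\,xy&\text{if }j=i-1,\\
0&\text{if }|i-j|\ge2.
\end{cases}
\]
In the last case $[y,x]=0$, by (R5) if $A=X_i^+$, and by \eqref{eq:psi} and
\eqref{eq:conj} if $A=H_i$. In each case the result is the right side of (Y2).
This proves (a).

\smallskip
(b) The defining relations show that negating all the generators gives
anti-isomorphisms $Y_{\ve_1,\ve_2}\to Y_{-\ve_2,-\ve_1}$ and
$U^+_{-c}\to U^-_c$. The second sends $e_{ab}$ to $-e_{ab}$ and extends to the
completions \eqref{eq:comp}. If $\hbar c=N\ve_2$, then part (a) applies to the
parameters $(-\ve_2,-\ve_1,-c)$. The composite
\[
Y_{\ve_1,\ve_2}\longrightarrow Y_{-\ve_2,-\ve_1}
\xrightarrow{\ \ev\ }\hU^+_{-c}\longrightarrow\hU^-_c
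\]
is a homomorphism, and it has the values stated in (b). (The two versions are
related in the same way in \cite{K}.) \qed

\end{document}
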